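# The optimal degree in the operator Fejér–Riesz theorem with gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jindal and Zalar proved that an operator polynomial $F\succeq0$ on a compact semialgebraic set $K\subset\mathbb R$ has a weighted sum-of-squares certificate of degree at most $\deg F+c$, with a non-explicit constant $c$. For every union of $\ell\ge2$ nondegenerate intervals we determine the optimal $c$ up to an absolute factor, in terms of the Green function of $K$. Up to such factors it lies between $1/\omega_{\min}$ and $(\log\ell)/\omega_{\min}$, where $\omega_{\min}$ is the least equilibrium mass of an interval, and the logarithm can occur. We also give explicit bounds for sets with isolated points.

## 1. Results

Call a hermitian polynomial $\Sigma\in\mathcal B(\mathcal H)[x]$ *SOS* if $\Sigma\succeq0$ on $\mathbb R$. By the operator Fejér–Riesz theorem [Ro], this means $\Sigma=A^*A$ with $2\deg A=\deg\Sigma$. If $\mathcal H$ is real, two squares are used.

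Let $S$ be a set of real polynomials nonnegative on $K$. An *$S$-certificate* for $F$ is a finite sum
$$F=\Sigma_0+\sum_k g_k\Sigma_k,\qquad g_k\in S,\quad \Sigma_k\text{ SOS}.$$
It has *excess* at most $n$ if every term has degree at most $\deg F+n$. We consider three constants.

- $c_S$ is the least excess that suffices for all $\mathcal H$ and all hermitian $F\succeq0$ on $K$.
- $c_S^{\rm sc}$ is the same constant for scalar $F$.
- $c(K)$ is $c_S$ when $S$ consists of all polynomials nonnegative on $K$.

Every scalar polynomial nonnegative on $K$ has a certificate of excess zero in the natural preordering of $K$ [KMS]. Hence $c(K)$ is also the optimal constant for the natural operator preordering, and $c_S^{\rm sc}<\infty$ for every saturated description $S$. Substituting scalar certificates for the weights gives
$$\max\{c(K),c_S^{\rm sc}\}\le c_S\le c(K)+c_S^{\rm sc}.\tag{1}$$

### Previous results

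Zalar [Za] proved that matrix certificates exist. Sun and Zalar [SZ] obtained excess zero for an interval together with one point. The strongest general results are those of Jindal and Zalar [JZ]:

- **Theorem A.** $c_S<\infty$ for every saturated $S$. Their bound involves the degree of an auxiliary scalar identity, for which they have no general estimate.
- **Theorem B.** $c([0,\varepsilon^2]\cup[\frac12,1])\to\infty$ as $\varepsilon\to0$. No rate is given.
- **Theorem C.** $c(K)$ is bounded for interval unions in a fixed interval whose components and gaps both have lengths bounded below. The bound comes from compactness.

In the related scalar problem on compact curves, Scheiderer gave explicit bounds in genus one [S1]. He proved that bounds exist in every genus and asked for information on them [S2].

### New results

From now on
$$K=\bigcup_{j=1}^{\ell}I_j,\quad I_j=[a_j,b_j],\quad a_1<b_1<\dots<a_\ell<b_\ell,\qquad \Delta=-\prod_{j=1}^\ell(x-a_j)(x-b_j).$$
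Let $G(\cdot,w)$ be the Green function of $\Omega=\widehat{\mathbb C}\setminus K$, extended by $0$ on $K$, and put $G=G(\cdot,\infty)$. The function $G$ has one critical point $\xi_j$ in each gap $(b_j,a_{j+1})$. Let $\omega$ be the equilibrium measure of $K$, let $\omega_j=\omega(I_j)$, and let $\omega_{\min}=\min_j\omega_j$. Define
$$\boxed{\ \Lambda=\Lambda(K)=\frac1{\omega_{\min}}+\max_{1\le j<\ell}\ \sum_{i\ne j}\frac{G(\xi_i,\xi_j)}{G(\xi_j)}\ }$$
where empty sums and maxima are $0$. Throughout, $C$ denotes an absolute constant, independent in particular of $K$, $\ell$, $F$ and $\mathcal H$.

**Theorem 1.**

(a) Every hermitian $F\in\mathcal B(\mathcal H)[x]$ with $F\succeq0$ on $K$ has a certificate $F=\Sigma_0+\Delta\Sigma_1$ of excess at most $C\Lambda$.

(b) If $\ell\ge2$, there is a $2\times2$ polynomial $F\succeq0$ on $K$ all of whose certificates, with arbitrary weights nonnegative on $K$, have excess at least $\Lambda/6$.

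Consequently, for $\ell\ge2$ and every saturated description $S$ of $K$,
$$\max\{\Lambda/6,\ c_S^{\rm sc}\}\le c_S\le C\Lambda+c_S^{\rm sc}.$$

**Theorem 2.** Let $K'=K\cup Z$, where $Z\subset\mathbb R\setminus K$ has $r\ge1$ points. Put $D=\operatorname{diam}K'$ and $\varrho_0=\operatorname{dist}(Z,K)$. Let $\varrho$ be the least distance from a point of $Z$ to another point of $K'$. Then
$$c(K')\le C\Lambda(K)+C(\ell+r)\frac{D}{\varrho_0}\log\frac{2D}{\varrho}.$$
If $\ell\ge2$, then also $c(K')\ge\Lambda(K)/6$.

Finite sets are handled explicitly in [JZ, Proposition 3.1]. So (1) and Theorems 1 and 2 cover every case of Theorem A, with an explicit bound for $c_S-c_S^{\rm sc}$.

**Theorem 3.** We have $\Lambda\le(3+2\log\ell)/\omega_{\min}$. For each $\ell\ge2$, some union of $\ell$ intervals has $c(K)\ge(\log\ell)/(5\omega_{\min})$.

**Corollary 4.**

(a) On a family of interval unions, $c(K)$ is bounded if and only if $\omega_{\min}$ is bounded away from zero.

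(b) If $|I_j|\ge\mu\operatorname{diam}K$ for all $j$, then $c(K)\le c_{\{\Delta\}}\le C\mu^{-1}\log(2\ell)$. Thus Theorem C holds with no hypothesis on the gaps.

(c) For two intervals, $c(K)\asymp1/\omega_{\min}$. For the two families in [JZ, §6], as $\varepsilon\to0$ and $R\to\infty$,
$$c([0,\varepsilon^2]\cup[\tfrac12,1])\asymp\log(1/\varepsilon),\qquad c([0,1]\cup[2,R])\asymp\sqrt R.$$

(d) Let $f\in\mathbb R[x,y]$ be nonnegative on the real curve $y^2=\Delta(x)$, with poles of order at most $m$ at infinity. On that curve, $f$ is a sum of squares of real polynomials with poles of order at most $m/2+C\Lambda$.

The constant $C$ is effective, but I have not computed it. I do not claim that the isolated-point term in Theorem 2 is sharp.

The proofs use flat unitary bundles on multiply connected domains, as in Widom [Wi] and Abrahamse–Douglas [AD], and interpolation by $\bar\partial$-estimates with singular weights, as in [BO]. The passage from matrices to operators and the contraction argument at isolated points follow [JZ].

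## 2. The double of $\Omega$

Let $Y=\{z=(x,y)\in\mathbb C^2:y^2=\Delta(x)\}$, and let $X=Y\cup\{\infty^+,\infty^-\}$ be its smooth compactification. Put
$$\sigma(x,y)=(x,-y),\qquad\tau(x,y)=(\bar x,\bar y).$$
The fixed set $\Gamma$ of $\tau$ consists of $\ell$ circles $\Gamma_j$, lying over the $I_j$. Its complement consists of two copies $\Omega^\pm$ of $\Omega$, which $\sigma$ and $\tau$ exchange. Write $w^\pm$ for the lifts of $w\in\Omega$. Over $\mathbb R\setminus K$ we have $\sigma=\tau$. Functions of $x$, such as $G$, are also regarded as functions on $Y$.

We use the standard fact that the universal covering $\mathbb D\to\Omega^+$ extends analytically across an open subset of $\partial\mathbb D$ of full measure, which covers $\Gamma$.

Fold $X$ onto $\overline{\Omega^+}$ by applying $\tau$ on $\Omega^-$. A *flat bundle* will mean the pullback, under this map, of a flat unitary bundle of finite rank on $\overline{\Omega^+}$. For such a bundle $E_{\tau z}=E_z$. If $s$ is a holomorphic section, then $s\circ\tau$ is antiholomorphic.

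For $w\in\Omega$, let $\beta_w$ be the Blaschke factor with
$$\log|\beta_w|=\mp G(\cdot,w)\quad\text{on }\Omega^\pm.$$
It is a meromorphic section of a flat line bundle. It has a simple zero at $w^+$ and a simple pole at $\tau w^+$, and $|\beta_w(z)\beta_w(\tau z)|=1$ for $w\in\mathbb R\cup\{\infty\}$. We use only such $w$.

## 3. The lower bounds

Let $K'=K\cup Z$, where $Z\subset\mathbb R\setminus K$ is finite and possibly empty. Suppose that $n\ge0$ is an integer such that every $2\times2$ polynomial $F\succeq0$ on $K'$ has a certificate of excess at most $n$, with weights nonnegative on $K'$. We show that $\Lambda\le(\pi+2)n$ if $\ell\ge2$. This proves Theorem 1(b) and the lower bound in Theorem 2.

**Lemma 5.** For every flat line bundle $N$ and every $z_0\in Y$, there is a holomorphic section $f$ of $N$ over $Y$ with
$$|f|\le e^{nG},\qquad|f(z_0)|\ge e^{-nG(z_0)}.$$

*Proof.* Let $\beta_Z=\prod_{q\in Z}\beta_q$, a section of a flat line bundle $L_Z$. Since $\pi_1(\Omega)$ is free, there is a flat line bundle $L$ with $L^{-2}\otimes L_Z^{-1}\cong N$.

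Push the sheaf of sections of $L$ vanishing at all $q^-$, $q\in Z$, forward by $x:X\to\mathbb P^1$. By Grothendieck's splitting theorem, the result is $\mathcal O(-d_1)\oplus\mathcal O(-d_2)$ for some integers $d_1,d_2$. Let $d=\max(d_1,d_2)$. Multiply the two standard frame elements over $\mathbb C$ by $(x-a_1)^{d-d_i}$, and call the resulting sections $s_1,s_2$. Put
$$W(z)=\begin{pmatrix}s_1(z)&s_2(z)\\ s_1(\sigma z)&s_2(\sigma z)\end{pmatrix}:\mathbb C^2\to L_z\oplus L_{\sigma z}.$$
Away from branch points, the pushforward is the direct sum over the two sheets. Therefore:

- $W$ is invertible on $Y$, except over $Z$ and over the endpoints of $K$.
- $x^{-d}W$ is holomorphic and invertible at $\infty^\pm$.
- $W=\operatorname{diag}(1,x-q)W_0$ near $q^+$ and $W=\operatorname{diag}(x-q,1)W_0$ near $q^-$, with $W_0$ holomorphic and invertible.

The matrix $W(\tau z)^*W(z)$ is holomorphic, $\sigma$-invariant and $O(|x|^{2d})$. It is thus a hermitian polynomial $F(x)$ of degree at most $2d$. It is positive semidefinite on $K$ and zero on $Z$. By hypothesis,
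$$F=\sum_kg_kv_k^*v_k,$$
where the $v_k$ are polynomial rows, $g_k\ge0$ on $K'$, and $\deg g_k+2\deg v_k\le2d+n$.

Let $\phi_k$ be the first entry of $v_kW^{-1}$. Then
$$\sum_kg_k(x)\,\phi_k(\tau z)^*\phi_k(z)=1.\tag{2}$$
Put $f_k=g_k\phi_k^2/\beta_Z$. This is a meromorphic section of $N$ with poles of order at most $n$ at $\infty^\pm$. By (2), $\sum|f_k|=1$ on $\Gamma$, so there are no poles on $\Gamma$.

For $q\in Z$, the equation $F(q)=0$ forces $g_k(q)=0$ or $v_k(q)=0$. Hence $g_k\phi_k^2$ vanishes at $q^+$ and has at most a simple pole at $q^-$. So $f_k$ is holomorphic on $Y$.

The function $\log\sum|f_k|$ is subharmonic, and the maximum principle gives $\sum|f_k|\le e^{nG}$. By (2) and Cauchy–Schwarz,
$$1\le\Big(\sum|f_k(z_0)|\Big)\Big(\sum|f_k(\tau z_0)|\Big).$$
Take $f=\sum\epsilon_kf_k$, with unimodular constants $\epsilon_k$ that align the values at $z_0$. ∎

**Lemma 6.** If $\ell\ge2$, then $n\ge1/(\pi\omega_j)$ for every $j$.

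*Proof.* Choose $N$ with monodromy $-1$ along $\Gamma_j$, choose $z_0\in\Gamma_j$, and take $f$ from Lemma 5. Put $\beta=\beta_\infty$. Parametrize $\Gamma_j$ by $\arg\beta$, whose total increase is $2\pi\omega_j$. After one circuit, the unimodular value $f(z_0)$ changes sign. So it suffices to prove $|f'|\le n$, which gives $2\le2\pi\omega_jn$. This is a twisted form of Bernstein's inequality on several intervals (compare [To]).

Lift to $\mathbb D$, and let $|\lambda|>1$. The function $h=\beta^nf-\lambda$ is bounded away from zero. Hence
$$\big(\beta^n\,\overline{f\circ\tau}-\bar\lambda\beta^{2n}\big)/h$$
is bounded and holomorphic. Its boundary values are $\beta^{2n}\bar h/h$, so it is inner, and its argument is nondecreasing along the boundary. Thus $\operatorname{Im}(h'/h)\le n$, that is,
$$\operatorname{Im}\frac{\beta^nf'+in\lambda}{\beta^nf-\lambda}\le0\qquad(|\lambda|>1).$$
If $|f'|>n$ at some point, this fraction vanishes at some $\lambda$ with $1<|\lambda|\le\infty$, without vanishing identically. This contradicts the open mapping theorem. ∎

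**Lemma 7.** For every $x_0\in\mathbb R\setminus K$,
$$2n\,G(x_0)\ge\sum_{J}\max_{J}G(\cdot,x_0),$$
where $J$ runs over the bounded gaps not containing $x_0$.

*Proof.* We use Widom's residue argument. Let $w_J$ be a maximum point in $J$. By symmetry in the real axis, it is a critical point of $G(\cdot,x_0)$.

Let $N$ be the bundle of which $\beta_\infty^{-n}\prod_J\beta_{w_J}$ is a section, and apply Lemma 5 at $x_0^+$. Then
$$h=f\beta_\infty^n\Big/\prod_J\beta_{w_J}$$
is a single-valued meromorphic function on $\overline{\Omega^+}$ with $|h|\le1$ on $\Gamma$. Its poles are cancelled by zeros of the differential $\partial G(\cdot,x_0)$. The residue theorem for $h\,\partial G(\cdot,x_0)$ shows that $h(x_0^+)$ is the mean of $h$ with respect to harmonic measure. So $|h(x_0^+)|\le1$, and
$$e^{-nG(x_0)}\le|f(x_0^+)|\le\exp\Big(nG(x_0)-\sum_JG(w_J,x_0)\Big).\qquad∎$$

Lemma 6, and Lemma 7 with $x_0=\xi_j$, give $\Lambda\le\pi n+2n$.

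## 4. Sections with uniform bounds

Put $\nu=30\Lambda$. We show that at scale $1/\nu$ every flat bundle admits interpolation with absolute constants.

### 4.1. Charts

Define $t=\pm\nu G$ on $\Omega^\pm$ and $t=0$ on $\Gamma$. This is a proper harmonic function on $Y$. The holomorphic form $\eta=2i\,\partial t$ is a constant multiple of $\prod(x-\xi_j)\,dx/y$. Its zeros are simple and are the points $\xi_j^\pm$, which we call *critical*. Put $dA=\frac i2\eta\wedge\bar\eta$ and $H_j=\nu G(\xi_j)$.

We use the classical comb map [EY, §4]. Let $u_0=0$ and $u_j=\pi\nu(\omega_1+\dots+\omega_j)$. There is a conformal map $\Theta$ of the upper half-plane onto
$$\{0<\operatorname{Re}<u_\ell,\ \operatorname{Im}>0\}\setminus\bigcup_{0<j<\ell}\big(u_j+i(0,H_j]\big)$$
with $\operatorname{Im}\Theta=\nu G$. It sends $I_j$ to $[u_{j-1},u_j]$, the bounded gaps to the slits, and the two unbounded gaps to the vertical sides. Extend $u=\operatorname{Re}\Theta$ to $\mathbb C$ by $u(\bar x)=u(x)$.

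Since $u_j-u_{j-1}\ge30\pi>80$, the sets
$$\Pi_j=\{x\in\mathbb C:|u(x)-u_j|<40\},\qquad0\le j\le\ell,$$
are disjoint. Let $Y_j\subset Y$ be the preimage of $\Pi_j$. Both $\Pi_j$ and $\Pi_j\setminus K$ consist of two simply connected halves glued along an interval, so they are simply connected. In particular, every flat bundle has a flat unitary trivialization
$$E|_{Y_j}=Y_j\times E_j$$
compatible with the identification $E_{\tau z}=E_z$.

By reflection, $(\Theta-u_j)^2$ is holomorphic on $\Pi_j$. It has the same zeros there as $\Delta$, and they are simple. Hence
$$\zeta_j=y\sqrt{(\Theta-u_j)^2/\Delta}$$
is holomorphic on $Y_j$. With the right choice of sign,
$$\operatorname{Im}\zeta_j=t,\qquad|\operatorname{Re}\zeta_j|=|u-u_j|,\qquad\zeta_j\circ\sigma=-\zeta_j,\qquad d\zeta_j=\eta.$$
The zeros of $\zeta_j$ are simple. They are the one or two points of $Y_j$ with $y=0$. Thus $\zeta_j$ is a proper map of degree at most two onto the strip $|\operatorname{Re}|<40$. For $0<j<\ell$ we have $\zeta_j(\xi_j^\pm)=\pm iH_j$.

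For $p\in Y$ define a chart $\zeta_p$ as follows.

1. If $|u(p)-u_j|\le20$ for some $j$, put $\zeta_p=\zeta_j-\zeta_j(p)$ on $Y_j$.
2. Otherwise $p$ lies in a set $\{u_{j-1}<u<u_j\}\subset Y$. This set has two components, exchanged by $\sigma$, and a primitive of $\eta$ maps each conformally onto a vertical strip. Let $\zeta_p$ be the primitive on the component of $p$ that vanishes at $p$.

For $R\le20$, put $U_p(R)=\{|\zeta_p|<R\}$. In both cases $\zeta_p$ maps $U_p(R)$ properly onto a disc, with degree at most two. So $U_p(R)$ has area at most $2\pi R^2$.

Finally, put $\delta=\min(1,|\zeta_j|)$ on $Y_j$, and $\delta=1$ elsewhere. This function is invariant under $\sigma$ and $\tau$.

### 4.2. A subharmonic weight

Write $dd^c=2i\partial\bar\partial$. Fix a function $\lambda\le0$ with compact support in the unit disc, smooth off $0$, and equal to $2\log|w|$ near $0$. Put $\lambda_p=\lambda\circ\zeta_p$, extended by zero, and $\rho(s)=\sqrt{1+s^2}$. Then
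$$dd^c\lambda_p\ge-C\,\mathbf 1_{U_p(1)}\,dA,\qquad dd^c\rho(t-t_0)=\rho''(t-t_0)\,dA.\tag{3}$$

**Lemma 8.** There is a subharmonic function $\psi$ on $Y$ such that:

- $\psi\le C(1+|t|)$;
- $\psi\ge0$ outside the sets $U_p(1)$ with $p$ critical;
- $\psi\le2\log|w|+O(1)$ in a local coordinate $w$ centred at each critical point.

*Proof.* Call $j$ *large* if $H_j\ge3$, and *small* otherwise.

Let $j$ be large and $p=\xi_j^+$. Then $U_p(3)\subset\Omega^+$ is a disc with coordinate $\sqrt{\zeta_p}$. Put $D_j=U_p(1)$. Harnack's inequality and the definition of $\Lambda$ give
$$\sum_{i\ne j}G(\cdot,\xi_i)\le C\Lambda G(\xi_j)\le CH_j\quad\text{on }\partial D_j.$$

To bound the remaining term, let $m=\min_{\partial D_j}G(\cdot,\xi_j)$. The function $\min(G(\cdot,\xi_j),m)$ equals $m$ on $D_j$ and $0$ on $K$. By Green's formula, its Dirichlet integral over $\Omega$ is $2\pi m$. In the comb, the segments $u_j+s+i[0,H_j]$, $0<s<1$, join $K$ to $D_j$. Cauchy–Schwarz along them shows that the Dirichlet integral is at least $m^2/H_j$. So $m\le2\pi H_j$. Harnack's inequality in $U_p(3)\setminus\{p\}$ now gives $G(\cdot,\xi_j)\le CH_j$ on $\partial D_j$.

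Since $t\ge\frac23H_j$ on $\partial D_j$, there is an absolute $C_0$ such that
$$\psi_1=C_0|t|-2\sum_{j\text{ large}}G(x,\xi_j)$$
is nonnegative on every $\partial D_j$. It vanishes on $\Gamma$ and tends to $+\infty$ at infinity. By the minimum principle, $\psi_1\ge0$ outside the sets $D_j$ and $\sigma D_j$.

The function $\psi_1$ is subharmonic off $\Gamma$. It is continuous and nonnegative near $\Gamma$ and zero on $\Gamma$, so it satisfies the submean inequality there too.

Set
$$\psi=\psi_1+\sum_{j\text{ small}}\big(\lambda_{\xi_j^+}+\lambda_{\xi_j^-}\big)+C_0'\rho(t).$$
The terms of the sum are supported in $|t|<4$, and at most two overlap at any point. By (3), $\psi$ is subharmonic for a large absolute $C_0'$. The three properties follow from the construction. ∎

### 4.3. Interpolation

We need the following case of the Hörmander–Demailly theorem [De].

> Let $E$ be a flat unitary bundle on the open Riemann surface $Y$. Let $\varphi=\varphi_1+\varphi_2$, where both terms are subharmonic and $\varphi_2$ is smooth, and put $\mu=dd^c\varphi_2$. For every smooth $E$-valued $2$-form $\alpha$ with compact support in $\{\mu>0\}$, there is an $E$-valued $(1,0)$-form $\gamma$ with $\bar\partial\gamma=\alpha$ and
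> $$\int|\gamma/\eta|^2e^{-\varphi}\,dA\le C\int|\alpha/\mu|^2e^{-\varphi}\,\mu.$$

The left side is the conformally invariant weighted norm of $\gamma$. The constant is numerical and does not depend on $Y$ or on the rank of $E$. Below, $|\bar\partial f|$ means $|\bar\partial f/\bar\eta|$.

**Lemma 9.** There is an absolute constant $M$ with the following property. Let $T\subset Y$ be a finite set on which $|t|$ has a constant value $t_0$. Suppose that no point lies in more than two of the sets $U_p(1)$, $p\in T$. Let $f$ be a smooth section of a flat bundle $E$, supported in $\{||t|-t_0|\le11\}$. Suppose that $f$ is holomorphic on $U_p(1)$ whenever $p\in T$ or $p$ is critical. Then there is a holomorphic section $s$ over $Y$ with $s=f$ on $T$ and
$$\|s\|^2:=\int_Y|s|^2e^{-2M|t|}\,dA\le C\int_Y(|f|^2+|\bar\partial f|^2)\,dA.$$

*Proof.* Put $\varphi_2=\rho(t-t_0)+\rho(t+t_0)-2t_0$. Then $0\le\varphi_2\le2+2|t|$, and $dd^c\varphi_2\ge dA/C$ where $||t|-t_0|\le11$. By (3),
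$$\varphi_1=\psi+\sum_{p\in T}\lambda_p+C\varphi_2$$
is subharmonic for large $C$. The sum $\varphi=\varphi_1+\varphi_2$ satisfies $\varphi\le2M(1+|t|)$ for an absolute $M$. Also $\varphi\ge0$ on the support of $\bar\partial f$.

Solve $\bar\partial\gamma=\bar\partial f\wedge\eta$ with
$$\int|\gamma/\eta|^2e^{-\varphi}\,dA\le C\int|\bar\partial f|^2\,dA.$$
The form $\gamma$ is holomorphic near $T$ and near the critical points. The singularities of $\varphi$ force it to vanish at these points, and to vanish at least twice at a critical point that belongs to $T$. Thus $\gamma/\eta$ has no poles and vanishes on $T$. Take $s=f-\gamma/\eta$. ∎

Let $\mathcal V$ be the space of holomorphic sections of $E$ over $Y$ with $\|s\|<\infty$. The sum of $|s|^2$ over the fibres of $\zeta_p$, with multiplicity, is subharmonic on the unit disc. The submean inequality gives
$$|s(p)|\le Ce^{M|t(p)|}\|s\|.\tag{4}$$
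So the poles at $\infty^\pm$ have order at most $M\nu$, and $\mathcal V$ is a finite-dimensional Hilbert space.

**Cutoffs.** For every $p$ there is a smooth $\chi_p:Y\to[0,1]$ such that:

- $\chi_p=1$ on $U_p(1)$, $\chi_p=0$ outside $U_p(11)$, and $|\bar\partial\chi_p|\le C$;
- $\chi_p$ is constant on $U_{p'}(1)$ whenever $p'=\sigma p$ or $p'$ is critical.

Indeed, at most three of these sets $U_{p'}(1)$ meet $U_p(12)$, and each is the $\zeta_p$-preimage of an open unit disc. Such a disc meets at most one of the four annuli $R\le|w|\le R+1$, $R=1,4,7,10$. Take a radial function of $\zeta_p$ that drops from $1$ to $0$ across an annulus that none of the discs meets.

**Proposition 10.** For every flat bundle $E$ there are holomorphic maps $P(z)$ and $Q(z)$, $z\in Y$, from $E_z$ into fixed finite-dimensional Hilbert spaces, such that:

(a) $\|P\|,\|Q\|\le Ce^{M|t|}$.

(b) For each $j$ there is an isometry $V_j$ on $E_j$ with $P=V_j$ at every zero of $\zeta_j$.

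(c) For $v_1\in E_z$ and $v_2\in E_{\sigma z}$,
$$\big|\tfrac12(Q(z)v_1-Q(\sigma z)v_2)\big|^2\ge\delta(z)^2(|v_1|^2+|v_2|^2).$$

*Proof.* Let $\mathrm{ev}_z:\mathcal V\to E_z$ be evaluation. The map $\mathrm{ev}_{\tau z}^*:E_z\to\mathcal V$ is holomorphic in $z$, because $\langle\mathrm{ev}_{\tau z}^*v,s\rangle=\langle v,s(\tau z)\rangle$.

*Construction of $P$.* Given $(e_j)\in\bigoplus_{j=0}^\ell E_j$, apply Lemma 9 with $T=\{y=0\}$ and $f=\sum_j\chi_{p_j}e_j$, where $p_j$ is a zero of $\zeta_j$. We obtain a section equal to $e_j$ at the zeros of $\zeta_j$ for every $j$, with $\|s\|^2\le C\sum|e_j|^2$. The solution of least norm defines a linear map $\mathcal R:\bigoplus E_j\to\mathcal V$ with $\|\mathcal R\|\le C$.

Put $P(z)=\mathcal R^*\mathrm{ev}_{\tau z}^*$. At a zero of $\zeta_j$, this is the inclusion of $E_j$ in the direct sum. This proves (b).

*Construction of $Q$.* Let $\delta(p)>0$ and $v\in E_p$. Extend $v$ as a flat section over the domain of $\zeta_p$. In case 1 of §4.1, put
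$$f=\chi_p\,\delta(p)\,\frac{\zeta_j+\zeta_j(p)}{2\zeta_j(p)}\,v.$$
In case 2, put $f=\chi_pv$. In both cases $|f|+|\bar\partial f|\le C|v|$. Lemma 9 with $T=\{p,\sigma p\}$ gives $s\in\mathcal V$ with
$$s(p)=\delta(p)v,\qquad s(\sigma p)=0,\qquad\|s\|\le C|v|.$$

Now suppose $\delta(z)>0$, since otherwise (c) is trivial. Adding two such sections, we find $s$ with $s(\tau z)=\delta(z)v_1$, $s(\sigma\tau z)=-\delta(z)v_2$, and $\|s\|^2\le C(|v_1|^2+|v_2|^2)$. Then
$$\langle\mathrm{ev}_{\tau z}^*v_1-\mathrm{ev}_{\tau\sigma z}^*v_2,\ s\rangle=\delta(z)(|v_1|^2+|v_2|^2).$$
By Cauchy–Schwarz, (c) holds for $Q(z)=C\,\mathrm{ev}_{\tau z}^*$ with $C$ large. Part (a) follows from (4). ∎

## 5. Proof of Theorem 1(a)

First let $F$ be a complex $m\times m$ polynomial with $F\succ0$ on $K$ and $\deg F\le2d$. We construct a matrix polynomial $B$ with $F-\Delta B^*B\succeq0$ on all of $\mathbb R$.

**Step 1: spectral factorization.** The Wiener–Masani theorem [WM] says that a bounded, uniformly positive definite matrix function on $\partial\mathbb D$ equals $\Phi_0^*\Phi_0$ almost everywhere, with $\Phi_0^{\pm1}\in H^\infty$. The factor is unique up to a constant unitary on the left.

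Apply this to the lift of $F|_\Gamma$. By uniqueness, deck transformations multiply $\Phi_0$ by constant unitaries. So $\Phi=\beta_\infty^{-d}\Phi_0$ descends to a holomorphic isomorphism $\Phi(z):\mathbb C^m\to E_z$ over $\Omega^+\cap Y$, for some flat bundle $E$.

On $\Omega^-\cap Y$, define $\Phi(z)=(\Phi(\tau z)^*)^{-1}F(x)$. Both pieces are bounded near $\Gamma$, and their boundary values agree almost everywhere. By Morera's theorem they form a holomorphic map on $Y$, and
$$\Phi(\tau z)^*\Phi(z)=F(x),\qquad\Phi=O(|x|^d)\ \text{ at }\infty^\pm.\tag{5}$$

**Step 2: definition of $B$.** A $\sigma$-odd holomorphic function of polynomial growth on $Y$ is $y$ times a polynomial in $x$. Take $P$ and $Q$ from Proposition 10, and define matrix polynomials $B_1,B_2$ by
$$yB_1=\tfrac12\big(P\Phi-(P\Phi)\circ\sigma\big),\qquad yB_2=\tfrac12\big(Q\Phi-(Q\Phi)\circ\sigma\big).$$

Apply Proposition 10 also to the trivial line bundle. Write the odd part of its map $Q$ as $yb(x)$, where $b$ is a polynomial column. By (a) and (c), a small absolute multiple $g$ of $\Delta b^*b$ satisfies
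$$0\le g\le1\text{ on }K,\qquad g\le0\text{ on }\mathbb R\setminus K,\qquad|g|\ge\epsilon\delta^2\text{ on }\mathbb R,\qquad\deg g\le2M\nu,$$
with $\epsilon>0$ absolute. For a large absolute integer $k$, put
$$\phi=(1-g)^k,\qquad B=\phi\begin{pmatrix}B_1\\ gB_2\end{pmatrix}.$$
Growth at infinity gives
$$\deg(\Delta B^*B)\le2d+(4k+6)M\nu.\tag{6}$$

**Step 3: expansion near the endpoints.** On $Y_j$, use the trivialization to define $P_\pm=\frac12(P\pm P\circ\sigma)$. The functions $P_-$ and $P_+-V_j$ vanish at the zeros of $\zeta_j$. The second is $\sigma$-even, so it vanishes there at least twice. Apply the maximum principle to $P_-/\zeta_j$ and $(P_+-V_j)/\zeta_j^2$ on $\{|\zeta_j|\le1\}$. This gives an absolute $C_1\ge1$ with
$$\|P_-\|\le C_1\delta,\qquad\|P_+-V_j\|\le C_1\delta^2\qquad\text{where }\delta<1.\tag{7}$$

Fix $x\in\mathbb R$, a point $z$ over $x$, and $v\in\mathbb C^m$. Put $v_1=\Phi(z)v$ and $v_2=\Phi(\sigma z)v$. If $z\in Y_j$, also put $v_\pm=\frac12(v_1\pm v_2)$. Then
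$$yB_1v=P_+v_-+P_-v_+.\tag{8}$$

**Step 4: the case $x\in K$.** By (5), $|v_1|^2=|v_2|^2=\langle Fv,v\rangle$. If $\delta<1$, then $|v_+|^2+|v_-|^2=\langle Fv,v\rangle$. By (7), (8) and Cauchy–Schwarz,
$$|yB_1v|^2\le\big((1+C_1\delta^2)|v_-|+C_1\delta|v_+|\big)^2\le(1+C\delta^2)\langle Fv,v\rangle.$$
If $\delta=1$, the final bound follows from Proposition 10(a), since $t(z)=0$. Likewise $|yB_2v|^2\le C\langle Fv,v\rangle$. Since $\delta^2\le g/\epsilon$ and $g^2\le g$,
$$\Delta|Bv|^2\le(1-g)^{2k}(1+Cg)\langle Fv,v\rangle\le\langle Fv,v\rangle$$
for $k$ large.

**Step 5: the case $x\notin K$.** Now $z$ lies in some $Y_j$, and $\tau z=\sigma z$. By (5), the real number $\langle Fv,v\rangle$ equals $\langle v_1,v_2\rangle=|v_+|^2-|v_-|^2$. Also $\Delta=-|y|^2$. So we must prove
$$|v_-|^2\le|v_+|^2+|yBv|^2.\tag{9}$$
Here $\phi\ge1+k\epsilon\delta^2$. Put $C_2=2C_1+C_1^2$ and $\delta_0=(2C_2)^{-1/2}$, and assume $k\epsilon\ge2C_2$.

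Suppose $\delta\le\delta_0$. By (7) and (8),
$$(1-C_1\delta^2)|v_-|\le\phi^{-1}|yBv|+C_1\delta|v_+|\le(\phi^{-2}+C_1^2\delta^2)^{1/2}\big(|yBv|^2+|v_+|^2\big)^{1/2}.$$
Moreover $\phi^{-2}\le(1+2C_2\delta^2)^{-1}\le1-C_2\delta^2$. Hence $\phi^{-2}+C_1^2\delta^2\le(1-C_1\delta^2)^2$, and (9) follows.

Suppose $\delta\ge\delta_0$. By Proposition 10(c),
$$|yBv|^2\ge\phi^2g^2\delta^2(|v_1|^2+|v_2|^2)\ge k^2\epsilon^4\delta_0^{10}|v_-|^2.$$
This gives (9) for $k$ large.

Thus, for an absolute $k$, both $\Sigma_1=B^*B$ and $\Sigma_0=F-\Delta\Sigma_1$ are SOS. By (6), the certificate has degree at most $2d+C\Lambda$.

**Step 6: operator coefficients.** Let $F\succeq0$ on $K$ have coefficients in $\mathcal B(\mathcal H)$, with $\mathcal H$ complex, and put $d=\lceil\deg F/2\rceil$. Apply the matrix result to the compressions of $F+\varepsilon I$, $0<\varepsilon<1$, to finite-dimensional subspaces. Extend the certificates by zero.

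On a compact interval in the interior of $K$, $\Delta$ is bounded below by a positive constant. So the polynomials $\Sigma_0$ and $\Sigma_1$ are uniformly bounded there. Their degrees are bounded, so their coefficients are bounded too. As the subspace increases and $\varepsilon\to0$, a subnet converges coefficientwise in the weak operator topology. The limit is a certificate for $F$ of degree at most $\deg F+1+C\Lambda$, and $\Lambda\ge1$.

For real $\mathcal H$, complexify and average the certificate with its conjugate. ∎

## 6. Proof of the upper bound in Theorem 2

We may assume that $\mathcal H$ is complex. Let $F\succeq0$ on $K'$, and write $F=A^*A+\Delta B^*B$ by Theorem 1(a).

For $q\in Z$, let $p_q$ be the Lagrange basis polynomial of $q$ in $Z$, multiplied by
$$T_k\!\Big(\frac{D^2+\varrho_0^2-2(x-q)^2}{D^2-\varrho_0^2}\Big)\Big/T_k\!\Big(\frac{D^2+\varrho_0^2}{D^2-\varrho_0^2}\Big),$$
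where $T_k$ is the Chebyshev polynomial. Then $p_q(q)=1$, $p_q=0$ on $Z\setminus\{q\}$, and $|p_q|\le2(D/\varrho)^{r-1}e^{-2k\varrho_0/D}$ on $K$. So for some $k\le C(\ell+r)(D/\varrho_0)\log(2D/\varrho)$,
$$p_q^2\le r^{-1}(\varrho/D)^{2\ell+2}\quad\text{on }K.\tag{10}$$

Since $F(q)\succeq0$, we have $|\Delta(q)|B(q)^*B(q)\preceq A(q)^*A(q)$. By Douglas' lemma there is a contraction $R_q$ such that
$$A_q=p_qR_qA\qquad\text{and}\qquad B_q=|\Delta(q)|^{-1/2}p_q\Delta B$$
agree at $q$. Put $h_q=(x-q)/\varrho$ and $D_q=(A_q-B_q)/h_q$, which is a polynomial. Expanding shows that
$$F_q:=A_q^*A_q+(h_q^2-1)B_q^*B_q=\sum_{\pm}\tfrac12h_q(h_q\pm1)\,(B_q\pm D_q)^*(B_q\pm D_q).$$
The weights $h_q(h_q\pm1)$ are nonnegative on $K'$, because $h_q=0$ or $|h_q|\ge1$ there. Finally,
$$\begin{aligned}F={}&\sum_qF_q+\sum_qp_q^2A^*(I-R_q^*R_q)A+\Big(1-\sum_qp_q^2\Big)A^*A\\&+\Delta\Big(1-\sum_qp_q^2(h_q^2-1)\frac{\Delta}{|\Delta(q)|}\Big)B^*B.\end{aligned}$$
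The last two scalar weights vanish on $Z$. They are nonnegative on $K$ by (10), since $h_q^2\Delta/|\Delta(q)|\le(D/\varrho)^{2\ell+2}$ there. The degree has increased by at most $2\max_q\deg p_q+2\ell+2$. ∎

## 7. The size of $\Lambda$

### The upper bound in Theorem 3

We claim that for $i\ne j$,
$$\frac{G(\xi_i,\xi_j)}{G(\xi_j)}\le\frac1{\omega(K_{ij})}\le\frac1{|i-j|\,\omega_{\min}},$$
where $K_{ij}$ is the part of $K$ between $\xi_i$ and $\xi_j$. Summing over $i$ then gives the bound on $\Lambda$.

Let $0<m<G(\xi_i,\xi_j)/G(\xi_j)$ and $v=G(\cdot,\xi_i)-mG$. The open set $\{v>0\}$ is bounded, symmetric in the real axis, and contains $\xi_j$. It is connected, because each component must contain the pole $\xi_i$. So it contains a path from $\xi_i$ to $\xi_j$ in the closed upper half-plane. This path and its mirror image form a closed curve that winds around every point of $K_{ij}$.

Off $K$, the function $v$ is superharmonic on $\mathbb C$, and it vanishes on $K$. By the minimum principle, $v\ge0$ on the bounded components of the complement of the curve. Thus $v\ge0$ near $K_{ij}$, and so $v$ is subharmonic there. Its Riesz measure on $K_{ij}$ is $\omega_{\xi_i}-m\omega$, where $\omega_{\xi_i}$ is harmonic measure from $\xi_i$. Hence $m\,\omega(K_{ij})\le1$, which proves the claim.

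### The example in Theorem 3

Fix $\ell$ and let $L\to\infty$. Put
$$x_1=1,\qquad x_{k+1}=e^{L/k}x_k,\qquad I_k=[x_k,\ x_k(1+e^{-kL})].$$
For large $L$, the point $2x_k$ lies in the gap to the right of $I_k$. Let $\alpha$ be harmonic measure from $0$, and $\alpha_k=\alpha(I_k)$. Up to additive constants,
$$G(x)=\int\log|x-s|\,d\omega(s),\qquad G(x,0)=\int\log|x-s|\,d\alpha(s)-\log|x|.$$

For $s\in I_i$ and $x\in I_k\cup\{2x_k\}$, we have $\log|x-s|=\log\max(x_i,x_k)+O(1)$, unless both points lie in $I_k$. For $s\in I_k$, the mean of $\log|x-s|$ over the equilibrium measure of $I_k$ is $\log(|I_k|/4)$. Both Green functions vanish on $I_k$. Subtracting their means over $I_k$ therefore gives
$$G(2x_k)=k\omega_kL+O(1),\qquad G(2x_k,0)=k\alpha_kL+O(1).$$
Also $G(0)=G(2x_1)+O(1)$.

Pass to a subsequence along which the masses converge, and denote the limits by $\bar\omega_k,\bar\alpha_k$. Comparing the potentials at $2x_k$ and $2x_{k+1}$ gives
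$$(k+1)\bar\omega_{k+1}-k\bar\omega_k=\frac1k\sum_{i\le k}\bar\omega_i,\qquad(k+1)\bar\alpha_{k+1}-k\bar\alpha_k=\frac1k\Big(\sum_{i\le k}\bar\alpha_i-1\Big).$$
The first recursion forces $\bar\omega_k=1/\ell$ for all $k$.

Put $d_k=\bar\alpha_k-\bar\alpha_{k+1}$. The second recursion gives $d_1=\frac12$. Multiplying it by $k$ and taking differences gives $k(k+1)d_k=(k-1)^2d_{k-1}$. Hence $d_k=1/(k^2(k+1))$, and
$$\sum_{k<\ell}k\bar\alpha_k\ge\sum_{i<\ell}\frac{i(i+1)}2\,d_i=\sum_{i<\ell}\frac1{2i}\ge\frac{\log\ell}2.$$
Lemma 7 with $x_0=0$ now gives $\liminf c(K)\ge\frac14\ell\log\ell$ along the subsequence, while $\omega_{\min}\to1/\ell$. ∎

### Proof of Corollary 4

(a) Combine Theorems 1 and 3 with $\ell\le1/\omega_{\min}$.

(b) On $K$, the measure $\omega$ dominates the equilibrium measure of $[a_1,b_\ell]$, whose density is at least $2/(\pi\operatorname{diam}K)$. So $\omega_{\min}\ge2\mu/\pi$. Apply Theorems 1(a) and 3.

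(c) For $\ell=2$ we have $\Lambda=1/\omega_{\min}$. The equilibrium density is $|x-\xi_1|/(\pi\sqrt\Delta)$, where $\int_{b_1}^{a_2}(x-\xi_1)|\Delta|^{-1/2}dx=0$. In the first family this gives $\omega_1\asymp\xi_1\asymp1/\log(1/\varepsilon)$. In the second, $1<\xi_1<2$ and $\omega_1\asymp R^{-1/2}$.

(d) On the curve, write $f=p(x)+q(x)y$. The matrix
$$F=\begin{pmatrix}p&q\Delta\\ q\Delta&p\Delta\end{pmatrix}$$
is positive semidefinite on $K$ and has degree at most $m+2\ell$. Write $F=A^*A+\Delta B^*B$ by Theorem 1(a), and put $w=(1,1/y)^{\mathsf T}$. Then $2f=|Aw|^2+|yBw|^2$ on $\Gamma$. So the entries of $Aw$ and $yBw$ are bounded on $\Gamma$ and have no poles on $Y$. Their real and imaginary parts on $\Gamma$ are the required polynomials, and the bound on the poles follows from $\ell\le\Lambda$. ∎
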